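\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand\PSH{\mathrm{PSH}}
\newcommand\MA{\mathrm{MA}}
\newcommand\vol{\mathrm{vol}}
\newcommand\usc{\mathrm{usc}\,}
\newcommand\bsni{\bigskip\noindent}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbr{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}

\title[Flats via volumes of polydiscs]{Flats in the space of positive metrics via volumes of polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Reboulet and Witt Nystr\"om: the bounded decreasing convex functions on the support of the Duistermaat--Heckman measure of a filtration embed isometrically into the space of bounded positive metrics on an ample line bundle, for each of Darvas' distances $d_p$. The proof comes down to computing the volume of an intersection of two polydiscs. It uses neither Finski's classification of submultiplicative norms nor the quantisation of the distances $d_p$.
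\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction.}

Let $L$ be an ample line bundle on a connected projective manifold $X$ of dimension $n$. Through the work of Mabuchi \cite{mabuchi}, Chen \cite{chen} and Darvas \cite{darvas}, the bounded positive (i.e.\ plurisubharmonic) metrics on $L$ carry a distance $d_p$ for each $p\in[1,\infty)$. Donaldson's analogy with symmetric spaces \cite{donaldson} leads one to look for \textit{flat} subspaces. Reboulet and Witt Nystr\"om \cite{rwn} found infinite-dimensional ones, and our purpose is to give a simpler proof of their theorem. Other flats have since been constructed by Darvas--McCleerey \cite{dm} and, in spaces of filtrations, by Reboulet \cite{reb}.

Write $V_k:=H^0(X,kL)$ and $N_k:=\dim V_k$. Fix a continuous positive metric $\phi$ on $L$, a smooth volume form $dV$ of mass one, and a \textit{bounded graded filtration} $\cF$. The latter consists of decreasing, left-continuous filtrations $(\cF^\lambda V_k)_{\lambda\in\bbr}$ such that, for some $R>0$,
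$$\cF^\lambda V_k\cdot\cF^\mu V_l\subseteq\cF^{\lambda+\mu}V_{k+l},\qquad \cF^{-Rk}V_k=V_k,\qquad \cF^{Rk}V_k=0.$$
Choose a basis $(s_{k,i})_i$ of $V_k$, orthonormal for $\int_X|s|^2e^{-k\phi}dV$, and real numbers $\lambda_{k,i}$ such that $\cF^\lambda V_k$ is spanned by the $s_{k,i}$ with $\lambda_{k,i}\geq\lambda$. The measures
$$\sigma_k:=N_k^{-1}\sum_i\delta_{\lambda_{k,i}/k}$$
converge weakly to the \textit{Duistermaat--Heckman measure} $\sigma$ of $\cF$ \cite{bc}, whose support is a segment $S=[a,b]$ \cite[Corollary 5.4]{bhj}. For $f:\bbr\to\bbr$ convex and (weakly) decreasing, put
$$s^f_{k,i}:=e^{-\frac k2 f(\lambda_{k,i}/k)}s_{k,i},\qquad \phi_k^f:=k^{-1}\log\sum_i|s^f_{k,i}|^2.$$
Finally, let $\cC(\cF)$ be the cone of bounded decreasing convex functions on $S$.

\bsni\textbf{Main Theorem} (Reboulet--Witt Nystr\"om). For $f:\bbr\to\bbr$ convex and decreasing, the metrics $\phi_k^f$ converge pointwise, and $\phi^f:=\usc\lim_k\phi_k^f$ is a bounded positive metric depending only on $f|_S$. The assignment $f|_S\mapsto\phi^f$ extends to a map
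$$\cC(\cF)\to L^\infty\cap\PSH(X,L)$$
with $\phi^0=\phi$, such that for all $f,g\in\cC(\cF)$ and all $p\in[1,\infty)$,
$$d_p(\phi^f,\phi^g)=\|f-g\|_{L^p(\sigma)}.$$

\bsni\textit{Remark 1.} The map is thus an isometric embedding of $\cC(\cF)$, viewed as a subset of $L^p(\sigma)$. We give both $\sigma$ and the Monge--Amp\`ere measures mass one; any other common mass rescales the two sides of the identity equally.

\bsni\textit{Remark 2.} The proof in \cite{rwn} turns $f$ into a non-Archimedean norm, and then, by an envelope construction, into a submultiplicative complex norm. It concludes with two substantial results. One is Finski's theorem that bounded submultiplicative norms are asymptotically sup-norms \cite{fin1}. The other is the quantisation of $d_p$, due to Chen--Sun \cite{cs}, Berndtsson \cite{berndtsson} and Darvas--Lu--Rubinstein \cite{dlr}. We use none of these steps. Besides basic pluripotential theory, we need two formulas of Darvas for $d_p$, the leading term of the Bergman kernel, and the theorems of Serre and Cartan on extension from a subvariety.

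\bsni\textbf{Ideas for the proof.} The cone $\cC(\cF)$ is stable under adding constants, and the function $c\mapsto d_1(u,v+c)$ determines every $d_p(u,v)$. So it is enough to treat $p=1$. Now $d_1$ is expressed through the Monge--Amp\`ere energy $E$ and the envelope $P(u,v)$ of $\min(u,v)$, and the theorem follows from the single formula
$$E(P(\phi^f,\phi^g))-E(\phi)=-\int\max(f,g)\,d\sigma.$$
The energy of a metric measures the volume of its unit balls in $V_k$. We compare these balls, for $\phi^f$, with the polydiscs $D_k^f$ spanned by the $s_{k,i}^f$. The formula then reflects the identity $D_k^f\cap D_k^g=D_k^{\max(f,g)}$.

Several ingredients are borrowed. The roles of convexity and monotonicity in Lemma \ref{lem_mult}, and the approximation by chords in Section \ref{subsect_main}, come from \cite{rwn}. Suprema of filtered sections are used as in Ross--Witt Nystr\"om \cite{ross}. Freezing a degree $m$ and extending sections to projective space is Finski's strategy \cite{fin1}. He relies on sharp estimates, by way of the Ohsawa--Takegoshi theorem and tensor norms, while here a loss of $(2N_m)^l$ in degree $ml$ is harmless. The link between $d_1$ and volumes of intersections of balls is noted in the introduction of \cite{fin2}, as a consequence of the quantisation of $d_p$. The reduction to $p=1$ is akin to the truncation method of Chen--Maclean \cite{cm}, and to the description of geodesics through the envelopes $P(u,v+c)$ by Darvas--Rubinstein \cite{dr}.

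\bsni\textbf{Structure of the paper.} Section \ref{sect_prelim} collects general facts, in which no filtration appears. Section \ref{sect_poly} constructs $\phi^f$ and compares unit balls with polydiscs. Section \ref{sect_flat} proves the Main Theorem.

\section{Distances, volumes and extension of sections.}\label{sect_prelim}

Metrics are written additively, so that $|s|^2e^{-ku}$ is a function on $X$ for $s\in V_k$ and $u$ a metric on $L$. We only consider degrees $k$ beyond which $kL$ is always very ample.

\subsection{The energy and the Darvas distances.}

Let $\cH$ be the set of smooth strictly positive metrics, and $\MA(u):=(dd^cu)^n/(L^n)$. The \textit{energy} $E$ is the primitive of $\MA$, normalised by $E(\phi)=0$. For bounded positive metrics $u,v$, let $P(u,v)$ be the largest positive metric below both. We use the following standard facts.

\begin{enumerate}
\item[(A)] Every bounded positive metric is a decreasing limit of elements of $\cH$ \cite{demailly,bk}. On bounded positive metrics, $E$ is increasing, satisfies $E(u+c)=E(u)+c$, and is continuous along uniformly bounded monotone sequences converging almost everywhere \cite{bt}, \cite[Section 4]{bb}.
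\item[(B)] If $u,v\in\cH$ and $(\gamma_t)_{t\in[0,1]}$ is the weak geodesic from $u$ to $v$, then $|\dot\gamma_0|\leq\sup|u-v|$ and
$$d_p(u,v)^p=\int_X|\dot\gamma_0|^p\,\MA(u).$$
On bounded positive metrics, $d_p$ is the distance obtained by passing to the limit along any decreasing approximations in $\cH$ \cite[Theorems 1 and 2]{darvas}.
\item[(C)] For bounded positive $u,v$ one has \cite[Corollary 4.14]{darvas}
$$d_1(u,v)=E(u)+E(v)-2E(P(u,v)).$$
\end{enumerate}

By (C), the monotone sequences in (A) converge for $d_1$. We also note that $P(u,v)$ is continuous when $u$ and $v$ are. Indeed, let $w_j\in\cH$ decrease to $P(u,v)$, and let $\eta>0$. For large $j$, Dini's lemma gives $w_j-\eta\leq\min(u,v)$, whence $w_j-\eta\leq P(u,v)\leq w_j$.

\begin{lemma}\label{lem_reduction}
Let $u,v$ be bounded positive metrics, and $\nu$ a compactly supported probability measure on $\bbr$. If $d_1(u,v+c)=\int|x+c|\,d\nu(x)$ for all $c\in\bbr$, then $d_p(u,v)^p=\int|x|^p\,d\nu(x)$ for all $p\in[1,\infty)$.
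\end{lemma}
\begin{proof}
Let $u_j,v_j\in\cH$ decrease to $u,v$. Let $\gamma^j_t$ be the weak geodesic from $u_j$ to $v_j$, and $\mu_j:=(\dot\gamma^j_0)_*\MA(u_j)$. The weak geodesic from $u_j$ to $v_j+c$ is $\gamma^j_t+ct$, so (B) gives $d_p(u_j,v_j+c)^p=\int|x+c|^p\,d\mu_j$. The $\mu_j$ are supported in a fixed segment, so a subsequence has a weak limit $\mu$, and
$$d_p(u,v+c)^p=\int|x+c|^p\,d\mu(x)\qquad\text{for all $p$ and $c$.}$$
Taking $p=1$ and differentiating twice in $c$, in the sense of distributions, shows that $\mu=\nu$.
\end{proof}

\subsection{Volumes of unit balls.}

The \textit{unit ball} of a bounded metric $u$ is
$$B_k(u):=\{s\in V_k:\ |s|^2\leq e^{ku}\text{ on }X\}.$$
When $u$ is continuous, the sub-mean value inequality gives the \textit{Bernstein--Markov property} \cite[Lemma 3.2]{bb}: uniformly in $s\in V_k$,
\begin{equation}\label{eq_bm}
\sup_X|s|^2e^{-ku}\leq e^{o(k)}\int_X|s|^2e^{-ku}\,dV.
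\end{equation}
Normalise the Lebesgue measure on $V_k$ by $\vol\,B_k(\phi)=1$, and for $K\subset V_k$ set
$$\cL_k(K):=\frac1{kN_k}\log\vol\,K,\qquad\text{so that}\quad\cL_k(rK)=\cL_k(K)+\frac2k\log r.$$
The next lemma is the easy case of \cite[Theorem A]{bb}; we recall the argument.

\begin{lemma}\label{lem_vol}
If $u$ is a continuous positive metric, then $\cL_k(B_k(u))\to E(u)$.
\end{lemma}
\begin{proof}
We show that $\cL_k(B_k(u))-\cL_k(B_k(v))\to E(u)-E(v)$ for continuous positive $u,v$, and then take $v=\phi$. Both sides are $1$-Lipschitz in $u$ and in $v$ for the uniform norm, so by (A) and Dini's lemma we may assume $u,v\in\cH$. By \eqref{eq_bm} we may replace the balls by $L^2$-balls, whose volumes are inversely proportional to Gram determinants. Along $u_t:=(1-t)v+tu$, the derivative of $\cL_k$ of the $L^2$-ball is therefore
$$\int_X(u-v)\,\beta_{k,t},\qquad\beta_{k,t}:=N_k^{-1}\sum_i|\tau_i|^2e^{-ku_t}\,dV,$$
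where $(\tau_i)$ is an orthonormal basis of $V_k$ for $u_t$. The probability measures $\beta_{k,t}$ converge weakly to $\MA(u_t)$ by the theorem of Bouche and Tian \cite{bouche,tian}. Integrate in $t$ and apply dominated convergence.
\end{proof}

\subsection{Sections as polynomials.}

The following is a crude form of the extension theorems of Zhang \cite{zhang} and Bost \cite[Appendix]{bost}, with the classical proof by Stein theory.

\begin{lemma}\label{lem_ext}
Let $\tau_1,\dots,\tau_N$ be a basis of $V_m$. There is $C>0$ such that, for all large $l$, every $s\in V_{ml}$ with $|s|\leq\max_i|\tau_i|^l$ on $X$ can be written
$$s=\sum_{|\alpha|=l}c_\alpha\tau^\alpha,\qquad\sum_\alpha|c_\alpha|\leq C\,2^l.$$
\end{lemma}
\begin{proof}
The $\tau_i$ embed $X$ in $\mathbb P^{N-1}$. Let $Y\subset\bbc^N$ be the cone over $X$, and $U:=\{\max_i|z_i|<2\}$. By Cartan's Theorem B, the restriction $\cO(U)\to\cO(Y\cap U)$ is onto. Both spaces are Fr\'echet for locally uniform convergence \cite[Chapters V and VIII]{gr}, so this map is open. By the Cauchy estimates, $\sum c_\alpha z^\alpha\mapsto\sum|c_\alpha|$ is a continuous norm on $\cO(U)$. Hence there is $C>0$ such that every $h\in\cO(Y\cap U)$ with $|h|\leq1$ is the restriction of a power series with $\sum|c_\alpha|\leq C$.

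By Serre vanishing, for all large $l$ every $s\in V_{ml}$ equals $Q(\tau)$ for a homogeneous polynomial $Q$ of degree $l$. The assumption on $s$ gives $|Q|\leq2^l$ on $Y\cap U$. So $Q$ agrees there with some $F=\sum c_\alpha z^\alpha$ satisfying $\sum|c_\alpha|\leq C2^l$. For $z\in Y$ and small $\zeta\in\bbc$ we have $F(\zeta z)=\zeta^lQ(z)$. Comparing coefficients of $\zeta^l$ gives $Q=\sum_{|\alpha|=l}c_\alpha z^\alpha$ on $Y$.
\end{proof}

\section{Filtrations and polydiscs.}\label{sect_poly}

In this section $f:\bbr\to\bbr$ is convex and decreasing. Let $A_k\geq1$ be the least constant such that $A_kB_k(\phi)$ contains the $L^2$-unit ball of $\phi$, and put
$$M_k:=2N_kA_k,\qquad\varepsilon_k:=\frac2k\log M_k.$$
Then $\varepsilon_k\to0$ by \eqref{eq_bm}.

\subsection{The construction.}

We attach two subsets of $V_k$ to $f$:
$$D_k^f:=\Big\{\sum_ic_is^f_{k,i}:\ |c_i|\leq1\Big\},\qquad G_k^f:=\bigcup_{x\in\bbr}\big(\cF^{kx}V_k\cap B_k(\phi-f(x))\big).$$
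The polydiscs $D_k^f$ have explicit volumes. We have $\cL_k(D_k^f)=\cL_k(D_k^0)-\int f\,d\sigma_k$, and $B_k(\phi)\subseteq D_k^0\subseteq M_kB_k(\phi)$. Since $f$ is continuous and the $\sigma_k$ are supported in $[-R,R]$, it follows that
\begin{equation}\label{eq_polyvol}
\cL_k(D_k^f)\to-\int f\,d\sigma.
\end{equation}
The sets $G_k^f$, on the other hand, can be multiplied.

\begin{lemma}\label{lem_mult}
One has $G_k^f\cdot G_l^f\subseteq G_{k+l}^f$, $\ G_k^f\subseteq D_k^f$, and $s^f_{k,i}\in A_kG_k^f$.
\end{lemma}
\begin{proof}
Let $s\in G_k^f$ and $s'\in G_l^f$, with parameters $x$ and $y$, and put $z:=(kx+ly)/(k+l)$. Then $ss'\in\cF^{(k+l)z}V_{k+l}$, and since $f$ is convex,
$$|ss'|^2\leq e^{(k+l)\phi-kf(x)-lf(y)}\leq e^{(k+l)(\phi-f(z))}.$$
Next, write $s=\sum c_is_{k,i}$. If $c_i\neq0$ then $\lambda_{k,i}\geq kx$, and since $f$ is decreasing,
$$|c_i|^2\leq\int_X|s|^2e^{-k\phi}\,dV\leq e^{-kf(x)}\leq e^{-kf(\lambda_{k,i}/k)}.$$
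Thus $s\in D_k^f$. For the last claim, take $x=\lambda_{k,i}/k$ in the definition of $G_k^f$.
\end{proof}

Set $\psi_k^f:=k^{-1}\log\sup_{s\in G_k^f}|s|^2$. By Lemma \ref{lem_mult},
\begin{equation}\label{eq_psi}
A_k^{-1}\max_i|s^f_{k,i}|\leq e^{k\psi_k^f/2}\leq N_k\max_i|s^f_{k,i}|,
\end{equation}
so that $|\psi_k^f-\phi_k^f|\leq\varepsilon_k$. The sections in $G_k^f$ form a bounded, hence equicontinuous, family with no common zero. So $\psi_k^f$ is a continuous positive metric. As $\cF^{Rk}V_k=0$, it is at most $\phi-f(R)$.

Lemma \ref{lem_mult} also shows that $k\psi_k^f$ is superadditive in $k$. By Fekete's lemma, $\psi_k^f$, and hence $\phi_k^f$, converges pointwise to $\sup_k\psi_k^f$. Therefore
\begin{equation}\label{eq_def}
\phi^f=\usc\lim_k\phi_k^f=\usc\sup_k\psi_k^f
\end{equation}
is a bounded positive metric, and $\psi^f_{2^j}$ increases to it almost everywhere. It is clear from \eqref{eq_def} that $f\mapsto\phi^f$ reverses order, that $\phi^{f+c}=\phi^f-c$ for $c\in\bbr$, and that $\phi^0\leq\phi$.

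\subsection{Comparison of balls and polydiscs.}

\begin{proposition}\label{prop_compare}
The following inclusions hold.
\begin{enumerate}
\item For each $k$, $\ D_k^f\subseteq M_kB_k(\phi^f)$.
\item For each $m$ there is $C>0$ such that $B_{ml}(\psi_m^f)\subseteq CM_m^lD^f_{ml}$ for all large $l$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{Proof of (1).} By \eqref{eq_psi} and $\psi_k^f\leq\phi^f$, each of the $N_k$ sections $s^f_{k,i}$ lies in $A_kB_k(\phi^f)$.

\smallskip\noindent\textit{Proof of (2).} Write $\tau_i:=s^f_{m,i}$, and let $s\in B_{ml}(\psi_m^f)$. By \eqref{eq_psi}, $|s|\leq N_m^l\max_i|\tau_i|^l$. Lemma \ref{lem_ext} then gives
$$s=\sum_{|\alpha|=l}c_\alpha\tau^\alpha,\qquad\sum_\alpha|c_\alpha|\leq C(2N_m)^l.$$
By Lemma \ref{lem_mult}, every monomial $\tau^\alpha$ lies in $A_m^lG^f_{ml}\subseteq A_m^lD^f_{ml}$. As $D^f_{ml}$ is convex and balanced, $s\in C(2N_mA_m)^lD^f_{ml}$.
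\end{proof}

\section{The isometric embedding.}\label{sect_flat}

\subsection{The energy of an envelope.}

\begin{theorem}\label{thm_energy}
For convex decreasing functions $f,g:\bbr\to\bbr$,
$$E(P(\phi^f,\phi^g))=-\int\max(f,g)\,d\sigma.$$
\end{theorem}
\begin{proof}
The function $h:=\max(f,g)$ is convex and decreasing, and $\phi^h\leq P(\phi^f,\phi^g)$. If $u\in\cH$ lies above $P(\phi^f,\phi^g)$, then $D_k^h\subseteq M_kB_k(u)$ by Proposition \ref{prop_compare}(1). Applying $\cL_k$, and using \eqref{eq_polyvol} and Lemma \ref{lem_vol}, we get $-\int h\,d\sigma\leq E(u)$. Letting $u$ decrease to $P(\phi^f,\phi^g)$ proves one inequality.

For the other, consider the continuous positive metric $w_m:=P(\psi_m^f,\psi_m^g)$. By Proposition \ref{prop_compare}(2), there is $C>0$ such that for large $l$,
$$B_{ml}(w_m)\subseteq CM_m^l\,\big(D^f_{ml}\cap D^g_{ml}\big)=CM_m^l\,D^h_{ml}.$$
Applying $\cL_{ml}$ and letting $l\to\infty$ gives, in the same way,
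$$E(w_m)\leq\varepsilon_m-\int h\,d\sigma.$$
Along $m=2^j$, the metrics $\psi_m^f$ and $\psi_m^g$ increase almost everywhere to $\phi^f$ and $\phi^g$, so they converge in energy and for $d_1$. By (C), $E(w_m)\to E(P(\phi^f,\phi^g))$. Since $\varepsilon_m\to0$, we are done.
\end{proof}

\subsection{Proof of the Main Theorem.}\label{subsect_main}

Let first $f,g$ be convex and decreasing on $\bbr$. We saw in \eqref{eq_def} that $\phi^f$ exists and is a bounded positive metric. Theorem \ref{thm_energy} with $g=f$ gives $E(\phi^f)=-\int f\,d\sigma$. Hence, by (C),
\begin{equation}\label{eq_d1}
d_1(\phi^f,\phi^g)=\int\big(2\max(f,g)-f-g\big)\,d\sigma=\int|f-g|\,d\sigma.
\end{equation}
So $\phi^f$ depends only on $f|_S$. In particular, if $f\leq g$ on $S$, then $\phi^g=\phi^{\max(f,g)}\leq\phi^f$. Moreover $\phi^0\leq\phi$ and $E(\phi^0)=0$, so that $d_1(\phi^0,\phi)=0$ and $\phi^0=\phi$.

We next extend \eqref{eq_d1} to $\cC(\cF)$. If $a=b$, the cone consists of constants and there is nothing to do. Otherwise, let $f\in\cC(\cF)$ and $0<\delta<b-a$. Being convex and decreasing, $f$ is continuous on $(a,b]$. Define $f_\delta$ to be $f$ on $[a+\delta,b]$, the constant $f(b)$ to the right of $b$, and, to the left of $a+\delta$, the affine function agreeing with $f$ at $a$ and $a+\delta$. Then $f_\delta$ is convex and decreasing on $\bbr$. On $S$ it takes values in $[f(b),f(a)]$, and it decreases to $f$ at every point as $\delta\downarrow0$. The metrics $\phi^{f_\delta}$ therefore increase, and stay between $\phi-f(a)$ and $\phi-f(b)$. Thus
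$$\phi^f:=\usc\lim_{\delta\downarrow0}\phi^{f_\delta}$$
is a bounded positive metric, and is the $d_1$-limit of the $\phi^{f_\delta}$. By \eqref{eq_d1} and dominated convergence, this agrees with the earlier definition when $f$ extends to $\bbr$, and \eqref{eq_d1} holds for all $f,g\in\cC(\cF)$. The identity $\phi^{f+c}=\phi^f-c$ also persists.

Finally, let $f,g\in\cC(\cF)$ and $\nu:=(f-g)_*\sigma$. For every $c\in\bbr$,
$$d_1(\phi^f,\phi^g+c)=d_1(\phi^f,\phi^{g-c})=\int|f-g+c|\,d\sigma=\int|x+c|\,d\nu(x).$$
Lemma \ref{lem_reduction} yields $d_p(\phi^f,\phi^g)^p=\int|f-g|^p\,d\sigma$ for all $p\in[1,\infty)$. \qed

\subsection{Discussion.}\,

\bsni\textbf{Envelopes.} The proof also shows that the flat cone is stable under $P$. Indeed, for $f,g\in\cC(\cF)$, the inequality $\phi^{\max(f,g)}\leq P(\phi^f,\phi^g)$ and the formula of Theorem \ref{thm_energy} still hold, by passing to the limit in $\delta$. The two metrics thus have the same energy, so by (C),
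$$P(\phi^f,\phi^g)=\phi^{\max(f,g)}.$$

\bsni\textbf{Geodesic rays.} The functions $f_t(x)=-tx$, $t\geq0$, give the ray of Phong--Sturm \cite{ps} and Ross--Witt Nystr\"om \cite{ross}. The Main Theorem says in this case that the ray is a $d_p$-geodesic of speed $\|x\|_{L^p(\sigma)}$. This is known \cite{fin1}, but was not assumed above.

\end{document}
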